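\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hst}{\mathcal{H}^*}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\reds}{\twoheadrightarrow}
\newcommand{\pr}{\rightrightarrows}
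\newcommand{\slot}[1]{N\langle #1\rangle}

\begin{document}

\title{The Fixed Points of $\Omega_3$ Are Not Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the consistency of equations $X=M$ in the untyped $\lambda$-calculus, where $X$ is a fixed point of $\Omega_n=\delta_n\delta_n$ and $\delta_n=\lambda x.x\cdots x$ has $n$ occurrences of $x$ in its body.
Whether Turing's fixed point $\Theta\Omega_3$ is \emph{easy}, that is, consistent with every closed $M$, is a problem going back to Jacopini and Venturini Zilli (1985). We answer it in the negative.
We use relational graph models to locate the possible counterexamples: the equation is consistent unless the interpretation of $M$ is a non-empty subset of the interpretation of $\delta_n$.
We also construct a closed term $M$ such that $\Omega_3M=M$ is inconsistent. Hence no fixed point of $\Omega_3$ is easy.
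Finally we decide the whole family: $\Theta\Omega_n$ is easy if and only if $n$ is even.
\end{abstract}

\maketitle

\section*{Introduction}

Unsolvable $\lambda$-terms are usually regarded as undefined, but some of them carry enough structure to constrain the theories in which they live.
Jacopini~\cite{Jac75} proved that $\Omega=(\lambda x.xx)(\lambda x.xx)$ imposes no constraint at all: it can be consistently equated with any closed term. Terms with this property are called \emph{easy}.
The situation changes for $\Omega_3=\delta_3\delta_3$, where $\delta_3=\lambda x.xxx$. Since $\Omega_3$ reduces to $\Omega_3\delta_3$, the equation $\Omega_3=\bI$ entails $\bI=\delta_3$, which is inconsistent.
Easiness has been established for many terms, by analysing equational proofs~\cite{Jac75,JV85,Kup97}, by Church--Rosser extensions of $\beta$-reduction~\cite{Bar84,BI96}, and by forcing in graph models~\cite{BB79,BS06}.

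One term has resisted these methods, namely $\Theta\Omega_3$, where $\Theta$ is Turing's fixed point combinator (the term is often written $Y_t\Omega_3$).
The question of its easiness goes back to Jacopini and Venturini Zilli~\cite{JV85}. It was investigated by Berarducci and Intrigila~\cite{BI96} and by Kuper~\cite{Kup97}, and it is the central problem of Bertini's thesis~\cite{Ber05}.
These works prove that $\Theta\Omega_3=M$ is consistent for large classes of terms $M$. To the best of our knowledge the general question has remained open.
In this paper we show that $\Theta\Omega_3$ is \emph{not} easy.

\subsection*{Relational Graph Models as Consistency Tests}
In Section~\ref{sec:locate} we borrow from Breuvart, Manzonetto and Ruoppolo~\cite{BMR18} the idea of reading a relational graph model as a type system in which resources are counted.
The size of a derivation bounds the length of head reduction, so a looping term has no type, and a single type suffices to tell two terms apart.
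Such a model equates all unsolvable terms, so it cannot satisfy $\Theta\Omega_3=M$ for a solvable $M$. We use it in a different way.
The equation suggests rewriting $\Omega_3W$ into $M$ whenever $W$ is known to be equal to $M$. These rules are confluent unless they turn $M$ into $\delta_3$.
Since $\Omega_3W$ has no type, the rules can only add types. Therefore one type of $M$ that is not a type of $\delta_3$ certifies consistency (Proposition~\ref{prop:types}).
After a syntactic refinement, only three B\"ohm trees are left for a counterexample:
\[
\lambda x.x\bot\bot,\qquad \lambda x.x\bot x,\qquad \lambda x.xx\bot .
\]

\subsection*{The Counterexample}
Our term $M$ is an incomplete copy of $\delta_3$ which, once the equation is assumed, uses its visible part to fill its own hole.
Writing $\bK=\lambda xy.x$ and $\bF=\lambda xy.y$, we take
\begin{gather*}
b=\lambda uv.\bK,\qquad C=\lambda y_1\dots y_5.\bF,\\
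H=\Theta\big(\lambda hpqx.\,x\,(p\,(hqp)\,b\,C\,x)\,x\big),\qquad M=H\,\delta_3\,\Omega_3 .
\end{gather*}
The term $M$ has a \emph{twin} $M'=H\,\Omega_3\,\delta_3$.
From $\Omega_3M=M$ one derives $M'=\lambda x.xCx$ and then $M=\delta_3$.
The last equation forces $\Omega_3=\delta_3$, which identifies the twins and yields a contradiction (Theorem~\ref{thm:twin}).
The refutation is purely equational and can be checked without the model. The role of the model is to prove the complementary consistency result.

\subsection*{The Role of Parity}
The same construction shows that no fixed point of $\Omega_n$ is easy when $n$ is odd.
When $n$ is even, $\Omega_n$ can be equated with the identity, and we deduce that $\Theta\Omega_n$ is easy, even in the presence of $\eta$-conversion (Theorem~\ref{thm:parity}).

\subsection*{Related Works}
The counting argument for relational models originates with de~Carvalho~\cite{dC09}, and we use it in the form given in~\cite{BMR18}, where consistency problems are not considered.
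Our confluence lemma is a variant of Mitschke's method (see~\cite[\S15.3]{Bar84}) and of the confining classes of Berarducci and Intrigila~\cite{BI96}.
The observation that the difficulty lies in the case where $\Theta\Omega_3=M$ proves $M=\delta_3$ is not ours: this is the critical case studied in~\cite{Ber05}.
For $X=\Theta\Omega_3$ the consistency results of Section~\ref{sec:locate} overlap with those of~\cite{BI96,Kup97,Ber05}, and we claim no priority for that overlap, nor for the case $n=2$ of the parity theorem.
The main new contribution is the inconsistency proved in Section~\ref{sec:twin}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and states the facts we need about relational graph models.
Section~\ref{sec:tables} gives a confluence criterion for rules between closed terms.
In Section~\ref{sec:locate} we locate the possible counterexamples, and in Section~\ref{sec:twin} we construct them.
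Section~\ref{sec:parity} treats the even case.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Lambda Calculus}
Our reference is~\cite{Bar84}. We write $\equiv$ for syntactic identity up to renaming of bound variables, and we set
\[
\bI=\lambda x.x,\quad \bK=\lambda xy.x,\quad \bF=\lambda xy.y,\quad \bU=\lambda xf.f(xxf),\quad \Theta=\bU\bU .
\]
We have $\Theta P\reds_\beta P(\Theta P)$ for every $P$. The notation $P^k(Q)$ stands for $P(\cdots(PQ)\cdots)$, with $k$ occurrences of $P$.
Throughout the paper $R$ denotes either $\beta$ or $\beta\eta$. In both cases $\to_R$ is confluent.

A \emph{head normal form} (\emph{hnf}) is a term $\lambda\vec x.yP_1\cdots P_k$.
A term is \emph{solvable} if it $\beta$-reduces to an hnf, equivalently if its head reduction terminates. If $P$ is unsolvable then so is $PQ$.
The B\"ohm tree of an unsolvable term is $\bot$. The B\"ohm tree of a term with hnf $\lambda\vec x.yP_1\cdots P_k$ has root $\lambda\vec x.y$, followed by the trees of the $P_i$.
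We write $P\sqsubseteq_{\Hst}Q$ when every context that makes $P$ solvable also makes $Q$ solvable.

\subsection{Consistency and Easiness}
A \emph{$\lambda$-theory} is a congruence on terms containing $\beta$-conversion. It is \emph{consistent} if it does not equate all terms, equivalently if it does not equate $\bK$ and $\bF$.

\begin{definition}\
\begin{itemize}
\item An equation is \emph{$R$-consistent} if it belongs to a consistent $\lambda$-theory containing $R$-conversion, and \emph{$R$-inconsistent} otherwise.
\item A closed term $X$ is \emph{$R$-easy} if $X=M$ is $R$-consistent for every closed $M$. \emph{Easy} means $\beta$-easy.
\item A \emph{fixed point} of a closed term $Z$ is a closed term $X$ such that $X=_\beta ZX$.
\end{itemize}
\end{definition}

Every $\beta\eta$-easy term is easy. For every closed fixed point combinator $Y$, the term $YZ$ is a fixed point of $Z$.

\subsection{The Reducts of $\Omega_n$ and $\Theta$}\label{ssec:reducts}
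Fix $n\ge2$ and let $\delta=\delta_n=\lambda x.xx\cdots x$, with $n$ occurrences of $x$ in the body. This is a $\beta\eta$-normal form.
For $k\ge1$ let $D_k=\delta\delta\cdots\delta$, with $k$ occurrences of $\delta$, so that $D_1\equiv\delta$ and $D_2\equiv\Omega_n$.
For $k\ge2$ the only $\beta\eta$-step from $D_k$ is the head step
\begin{equation}\label{eq:step}
D_k\to_\beta D_{k+n-2}.
\end{equation}
Hence the reducts of $\Omega_n$ form the set
\[
\cA=\{D_{2+j(n-2)}\mid j\ge0\}.
\]
No member of $\cA$ is an abstraction. So, for $A\in\cA$, every $R$-reduct of $AW$ has the form $A'W'$ with $A'\in\cA$ and $W\reds_RW'$.

Let $\cT$ be the least set that contains $\Theta$ and, with each $T$, contains $\lambda f.f^k(Tf)$ for all $k\ge1$.

\begin{lemma}\label{lem:theta}
The set $\cT$ is closed under $\beta\eta$-reduction. No member of $\cT$ has $\bI$ or $\delta$ as a subterm.
\end{lemma}
\begin{proof}
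We proceed by induction on the generation of $\cT$. The only step from $\Theta$ leads to $\lambda f.f(\Theta f)$.
The term $\lambda f.f^k(Tf)$ is not an $\eta$-redex, because $k\ge1$. A step from it either takes place in $T$, and the induction hypothesis applies, or contracts $Tf$.
In the latter case $T\equiv\lambda f.f^j(T'f)$ and the result is $\lambda f.f^{k+j}(T'f)\in\cT$.
For the second claim, the closed subterms of a member of $\cT$ are $\bU$ and members of $\cT$. All of these contain $\bU$, while $\bI$ and $\delta$ do not.
\end{proof}

\subsection{Relational Graph Models}
A \emph{relational graph model} (\emph{rgm}) is an infinite set $G$ with an injection that sends a finite multiset $a$ over $G$ and an element $\alpha\in G$ to an element $a\to\alpha$ of $G$.
It is \emph{extensional} if this injection is a bijection. The empty multiset is written $\omega$.
An environment $\Gamma$ maps variables to finite multisets, almost all empty, and environments are added pointwise. The typing rules are
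\begin{gather*}
\frac{}{x:[\alpha]\vdash x:\alpha}\qquad\qquad
\frac{\Gamma,x:a\vdash P:\alpha}{\Gamma\vdash\lambda x.P:a\to\alpha}\\[1ex]
\frac{\Gamma\vdash P:[\beta_1,\dots,\beta_m]\to\alpha\qquad \Delta_i\vdash Q:\beta_i\quad(1\le i\le m)}{\Gamma+\Delta_1+\dots+\Delta_m\vdash PQ:\alpha}
\end{gather*}
where $m\ge0$. The interpretation $\sem P$ is the set of pairs $(\Gamma,\alpha)$ such that $\Gamma\vdash P:\alpha$ is derivable. For closed $P$ we regard it as a set of types.

\begin{theorem}[{\cite[\S3.5, \S4 and \S7]{BMR18}}]\label{thm:rgm}
The following hold in every rgm.
\begin{enumerate}
\item[(i)] If $P=_\beta Q$ then $\sem P=\sem Q$. In an extensional rgm the same is true of $=_{\beta\eta}$.
\item[(ii)] If $\sem P\subseteq\sem Q$ then $\sem{E[P]}\subseteq\sem{E[Q]}$ for every context $E[-]$.
\item[(iii)] If $\Gamma\vdash P:\alpha$ has a derivation with $m$ instances of the application rule, then the head reduction of $P$ has at most $m$ steps.
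\end{enumerate}
Moreover there is an extensional rgm $\cD_\omega$ in which $\sem P\subseteq\sem Q$ holds exactly when $P\sqsubseteq_{\Hst}Q$.
\end{theorem}

\section{Rules Between Closed Terms}\label{sec:tables}

All our consistency proofs add to $R$ some rules that replace a closed application by a closed term. In this section we give conditions under which the result is confluent.

\begin{definition}
A \emph{table} is a partial function $\rho$ from closed applications to closed terms. The members of its domain are the \emph{$\rho$-redexes}.
\begin{itemize}
\item We write $P\to_\rho Q$ if $Q$ is obtained by replacing one occurrence of a $\rho$-redex $L$ in $P$ by $\rho(L)$. The union of $\to_R$ and $\to_\rho$ is written $\to_{R\rho}$.
\item We write $P\pr_\rho Q$ if $Q$ is obtained by replacing in this way zero or more pairwise disjoint occurrences.
\item The table is \emph{stable} if, whenever $L$ is a $\rho$-redex and $L\to_RL'$, either $L'\equiv\rho(L)$ or $L'$ is a $\rho$-redex with $\rho(L')\equiv\rho(L)$.
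\item The table is \emph{coherent} if it is stable and, whenever $L$ is a $\rho$-redex and $L\pr_\rho L'$, there is $L''$ such that $L'\pr_\rho L''\reds_R\rho(L)$.
\end{itemize}
\end{definition}

\begin{lemma}[Commutation]\label{lem:commute}
Let $\rho$ be stable and let $P\reds_RP_1$.
\begin{enumerate}
\item[(i)] If $P\pr_\rho P_2$ then $P_1\pr_\rho P_3$ and $P_2\reds_RP_3$ for some $P_3$. The same holds with $\reds_\rho$ in place of $\pr_\rho$.
\item[(ii)] If $P\reds_{R\rho}V$ and $V$ is $R$-normal, then $P_1\reds_{R\rho}V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By induction on the length of $P\reds_RP_1$, it is enough to treat one step, contracting a redex $\Delta$. Let $L_1,\dots,L_m$ be the occurrences replaced in $P\pr_\rho P_2$.

If $\Delta$ lies inside some $L_j$, or coincides with it, then $P_1\pr_\rho P_2$ by stability. Otherwise each $L_j$ is disjoint from $\Delta$ or is a proper subterm of it.

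\emph{Case $\Delta\equiv(\lambda x.B)Q$.} Since $L_j$ is an application, it is not $\lambda x.B$. So the $L_j$ inside $\Delta$ lie in $B$ or in $Q$.
They are closed, hence unaffected by the substitution, and their copies in $P_1$ are pairwise disjoint.
Replacing all the copies of $L_1,\dots,L_m$ in $P_1$ gives the same term $P_3$ as contracting in $P_2$ the redex corresponding to $\Delta$.

\emph{Case $\Delta\equiv\lambda x.Bx$.} Since $L_j$ is closed, it is not $Bx$. So the $L_j$ inside $\Delta$ lie in $B$. As each $\rho(L_j)$ is closed, the $\eta$-redex survives in $P_2$, and we conclude as before.

The statement for $\reds_\rho$ follows by iteration.

(ii) Apply (i) to the $\rho$-steps of $P\reds_{R\rho}V$ and the confluence of $\to_R$ to its $R$-steps. This gives $P_3$ with $P_1\reds_{R\rho}P_3$ and $V\reds_RP_3$. Then $P_3\equiv V$.
\end{proof}

\begin{proposition}\label{prop:coherent}
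If $\rho$ is coherent then $\to_{R\rho}$ is confluent, and $R\rho$-conversion is a consistent $\lambda$-theory.
\end{proposition}
\begin{proof}
Write $P\Rightarrow Q$ if $P\pr_\rho P'\reds_RQ$ for some $P'$. This relation lies between $\to_{R\rho}$ and $\reds_{R\rho}$, so it suffices to show that it has the diamond property.
Let $P\pr_\rho P_i\reds_RQ_i$ for $i=1,2$.

Let $L_1,\dots,L_m$ be the outermost occurrences among those replaced in at least one of the two parallel steps. They are pairwise disjoint. Let $P_3$ be obtained from $P$ by replacing each $L_j$ by $\rho(L_j)$.
Each $P_i$ is obtained from $P$ by replacing every $L_j$ by some $L_j'$ with $L_j\pr_\rho L_j'$. By coherence there is $P_i'$ such that $P_i\pr_\rho P_i'\reds_RP_3$.

By Lemma~\ref{lem:commute}(i) there is $Q_i'$ with $Q_i\pr_\rho Q_i'$ and $P_i'\reds_RQ_i'$. Both $Q_1'$ and $Q_2'$ are $R$-convertible with $P_3$, so they have a common $R$-reduct $Q$. Thus $Q_1\Rightarrow Q$ and $Q_2\Rightarrow Q$.

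Finally, $\bK$ and $\bF$ contain no application. They are therefore distinct $R\rho$-normal forms, and are not convertible.
\end{proof}

\section{Locating the Counterexamples}\label{sec:locate}

In this section $n\ge2$ is fixed and $M$ is a closed term. We show that $M$ can be equated with every fixed point of $\Omega_n$, unless it is an approximation of $\delta$.

\subsection{Critical Terms}
If $X$ is a fixed point of $\Omega_n$ and $X=M$, then $\Omega_nW=M$ for every $W$ equal to $M$. It is natural to turn these equations into rules $AW\to M$ with $A\in\cA$.
The danger is that $W$ may become $\delta$, since $A\delta$ can itself be part of a reduct of $\Omega_n$. To detect this danger we allow the rule for all closed $W$.

\begin{definition}
Let $\kappa$ be the table defined by $\kappa(AW)=M$ for all $A\in\cA$ and all closed $W$. The term $M$ is \emph{$R$-critical} if $M\reds_{R\kappa}\delta$.
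\end{definition}

By Section~\ref{ssec:reducts} the table $\kappa$ is stable. It need not be coherent.

\begin{proposition}\label{prop:noncritical}
If $M$ is not $R$-critical, then $X=M$ is $R$-consistent for every fixed point $X$ of $\Omega_n$.
\end{proposition}
\begin{proof}
Let $\cP$ be the set of closed terms that do not $R\kappa$-reduce to $\delta$. It contains $M$ and is closed under $R\kappa$-reduction.
By Lemma~\ref{lem:commute}(ii), a closed term that $R$-reduces to a member of $\cP$ belongs to $\cP$.

Call a set $\mathcal S$ of closed terms \emph{admissible} if every $W\in\mathcal S$ either belongs to $\cP$ or $R$-reduces to some $AW'$ with $A\in\cA$ and $W'\in\mathcal S$.
The union $\cZ$ of all admissible sets is admissible. We have $\delta\notin\cZ$, because $\delta\notin\cP$ and $\delta$ is a normal abstraction.
Let $\rho$ be the restriction of $\kappa$ to the terms $AW$ with $A\in\cA$ and $W\in\cZ$.

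\emph{The set $\cZ$ is closed under $R$-reduction.} We check that the set of $R$-reducts of members of $\cZ$ is admissible. Let $W\in\cZ$ and $W\reds_RV$.
If $W\in\cP$ then $V\in\cP$. Otherwise $W\reds_RAW'$ with $W'\in\cZ$. By confluence $V\reds_RA'W''$, where $A'\in\cA$ and $W'\reds_RW''$, as required.
It follows that $\rho$ is stable.

\emph{No $A\in\cA$ contains a $\rho$-redex.} Indeed, every closed application occurring in $A$ has argument $\delta$, and $\delta\notin\cZ$.

\emph{The set $\cZ$ is closed under $\rho$-reduction.} We check that the set of $\rho$-reducts of members of $\cZ$ is admissible. Let $W\in\cZ$ and $W\reds_\rho V$.
If $W\in\cP$ then $V\in\cP$. Otherwise $W\reds_RAW'$ with $W'\in\cZ$, and Lemma~\ref{lem:commute}(i) gives $V'$ such that $V\reds_RV'$ and $AW'\reds_\rho V'$.
If the last reduction has no step at the root, then $V'\equiv AW''$ with $W'\reds_\rho W''$, as required.
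If it has one, then $M\reds_\rho V'$. Hence $V'\in\cP$, and so $V\in\cP$.

Now let $AW$ be a $\rho$-redex and $AW\pr_\rho L'$. By the last two points, either $L'\equiv M$ or $L'\equiv AW'$ with $W'\in\cZ$. In both cases $L'\pr_\rho M$. Thus $\rho$ is coherent.

Finally, a fixed point $X$ of $\Omega_n$ has a common $\beta$-reduct with $\Omega_nX$. So $X\reds_\beta AW$ for some $A\in\cA$ and some $\beta$-reduct $W$ of $X$, and $W$ is again a fixed point of $\Omega_n$.
The set of all fixed points is therefore admissible, and $X\reds_\beta AW\to_\rho M$. We conclude by Proposition~\ref{prop:coherent}.
\end{proof}

\subsection{Types as Certificates}
Criticality concerns reductions of unbounded length in a system that may fail to be confluent. The relational semantics allows us to refute it by a single typing.

\begin{proposition}\label{prop:types}
Consider an rgm, extensional if $R=\beta\eta$. If $M$ is $R$-critical then
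\[
\emptyset\neq\sem M\subseteq\sem\delta .
\]
\end{proposition}
\begin{proof}
By~\eqref{eq:step}, every $\kappa$-redex $AW$ has an infinite head reduction. So $\sem{AW}=\emptyset$ by Theorem~\ref{thm:rgm}(iii).
By Theorem~\ref{thm:rgm}(ii), a $\kappa$-step can only enlarge the interpretation of a term, and it leaves the interpretation unchanged if $\sem M=\emptyset$. By Theorem~\ref{thm:rgm}(i), $R$-steps leave it unchanged.

Therefore $M\reds_{R\kappa}\delta$ gives $\sem M\subseteq\sem\delta$, with equality if $\sem M=\emptyset$. But $\sem\delta$ is not empty, since for every $\alpha$ it contains
\begin{equation}\label{eq:type}
[\omega\to\cdots\to\omega\to\alpha]\to\alpha ,
\end{equation}
where $\omega$ occurs $n-1$ times.
\end{proof}

\begin{theorem}[Localization]\label{thm:locate}
Let $X$ be a fixed point of $\Omega_n$ and let $M$ be closed.
\begin{enumerate}
\item[(i)] If $X=M$ is $\beta\eta$-inconsistent, then $M$ is solvable and $M\sqsubseteq_{\Hst}\delta$. If moreover $M$ has a $\beta\eta$-normal form, that normal form is $\delta$.
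\item[(ii)] If $X=M$ is $\beta$-inconsistent, then $M=_\beta\lambda x.xQ_1\cdots Q_{n-1}$, where each $Q_i$ is either unsolvable or $\beta$-convertible with $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases $M$ is $R$-critical for the corresponding $R$, by Proposition~\ref{prop:noncritical}. Proposition~\ref{prop:types}, applied to $\cD_\omega$, gives $\emptyset\ne\sem M\subseteq\sem\delta$.
By Theorem~\ref{thm:rgm}, $M$ is solvable and $M\sqsubseteq_{\Hst}\delta$.

(i) If $V$ is the $\beta\eta$-normal form of $M$, then $V\reds_{\beta\eta\kappa}\delta$ by Lemma~\ref{lem:commute}(ii). Every $\kappa$-redex contains a $\beta$-redex, so no step is possible from $V$. Hence $V\equiv\delta$.

(ii) A $\beta\kappa$-step from an hnf $\lambda\vec x.yP_1\cdots P_k$ takes place inside one of the $P_i$, since no term $yP_1\cdots P_j$ is a $\beta$-redex or a $\kappa$-redex.
The term $M$ reduces to an hnf, which $\beta\kappa$-reduces to $\delta$ by Lemma~\ref{lem:commute}(ii). This hnf must therefore be $\lambda x.xQ_1\cdots Q_{n-1}$, with $Q_i\reds_{\beta\kappa}x$ for all $i$.
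If $Q_i$ reduces to an hnf, then by the same lemma this hnf $\beta\kappa$-reduces to $x$, so it is $x$.
\end{proof}

\subsection{The Term $\delta$ Itself}
The theorem does not exclude $M=\delta$. For Turing's fixed point this case is harmless.

\begin{proposition}\label{prop:delta}
The equation $\Theta\Omega_n=\delta$ is $\beta\eta$-consistent.
\end{proposition}
\begin{proof}
Let $\cG$ be the least set that contains $\delta$, and contains $PQ$ and $TQ$ whenever $P,Q\in\cG$ and $T\in\cT$. Its only abstraction is $\delta$. Put $\rho(L)=\delta$ for every application $L\in\cG$.

We show by induction on its generation that $\cG$ is closed under $\to_{\beta\eta}$ and $\pr_\rho$.
Every member of $\cG$ has $\delta$ as a subterm. By Lemma~\ref{lem:theta}, steps inside $T\in\cT$ are therefore $\beta\eta$-steps, and they stay in $\cT$.
Steps inside $P$ or $Q$ are covered by the induction hypothesis, and a $\rho$-step at the root gives $\delta$.
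The $\beta$-steps at the root are
\[
\delta Q\to Q\cdots Q\qquad\text{and}\qquad(\lambda f.f^k(T'f))Q\to Q^k(T'Q),
\]
and both results belong to $\cG$.

Hence $\rho$ is coherent. Since $\Theta\Omega_n\in\cG$, we conclude by Proposition~\ref{prop:coherent}.
\end{proof}

\begin{corollary}\label{cor:trees}
The equation $\Theta\Omega_n=M$ is $\beta\eta$-consistent whenever $M$ is unsolvable or has a normal form.
If it is $\beta$-inconsistent, then the B\"ohm tree of $M$ is $\lambda x.xt_1\cdots t_{n-1}$, where each $t_i$ is $x$ or $\bot$ and at least one is $\bot$.
\end{corollary}

\section{The Counterexample}\label{sec:twin}

In this section we construct terms of the shape described in Corollary~\ref{cor:trees} that cannot be fixed by $\Omega_n$ in any consistent theory, for odd $n$.

Such a term $M$ has the type~\eqref{eq:type}. This means that $M$ can answer a query without consuming the arguments of its head variable.
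If $\Omega_nM=M$ is assumed, the same query can be put to $\Omega_nM$, and the answer can be used to compute those very arguments.
We use this to make two terms evaluate differently, although they differ only by an exchange of $\Omega_n$ and $\delta$.

\subsection{Twin Terms}
The construction needs little information about $\Omega_n$ and $\delta$, so we carry it out in general.
Let $k\ge1$, let $Z$ be a closed term, and let
\[
N\equiv\lambda x.xS_1\cdots S_k
\]
be a closed term with $S_1\equiv x$. Fix a set $J\subseteq\{1,\dots,k\}$ containing $1$. The reader may take $J=\{1\}$, as other choices are only needed for Corollary~\ref{cor:realize}.

\begin{definition}\label{def:twins}
Let $b=\lambda u_1\dots u_k.\bK$ and $C=\lambda y_1\dots y_{3k-1}.\bF$. For a term $t$ in which $x$ is not free, put
\[
\slot t=\lambda x.xS_1^t\cdots S_k^t,\qquad\text{where }
S_i^t=\begin{cases}t\,C\,S_i&\text{if }i\in J,\\ S_i&\text{otherwise.}\end{cases}
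\]
The \emph{twins} are the closed terms $M=HNZ$ and $M'=HZN$, where
\[
H=\Theta\big(\lambda hpq.\,\slot{p\,(hqp)\,b}\big).
\]
\end{definition}

Unfolding the fixed point gives
\begin{equation}\label{eq:twins}
M=_\beta\slot{NM'b}\qquad\text{and}\qquad M'=_\beta\slot{ZMb}.
\end{equation}

\begin{lemma}\label{lem:calc}\
\begin{enumerate}
\item[(i)] $\slot t\,b=_\beta\bK$ for every $t$.
\item[(ii)] $\slot\bF=_\beta N$.
\item[(iii)] $N\,\slot\bK\,b=_\beta\bF$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The term reduces to $b$ applied to $k$ arguments.

(ii) We have $\bF CS_i=_\beta S_i$.

(iii) Since $1\in J$, the term $\slot\bK$ reduces to a term $N'\equiv\lambda x.xCS_2'\cdots S_k'$. Using $S_1\equiv x$, we get
\[
NN'b\;\to_\beta\;N'N'\vec P\,b\;\to_\beta\;N'C\,\vec Q\,\vec P\,b\;\to_\beta\;CC\,\vec V\,\vec Q\,\vec P\,b,
\]
where each of $\vec P,\vec Q,\vec V$ is a sequence of $k-1$ terms. The head $C$ thus has $1+3(k-1)+1=3k-1$ arguments, and the term reduces to $\bF$.
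\end{proof}

\begin{theorem}[Twins]\label{thm:twin}
Assume that every $\lambda$-theory containing $ZN=N$ also contains $Z=N$. Then the equation $ZM=M$ is $\beta$-inconsistent. In particular, no fixed point of $Z$ is easy.
\end{theorem}
\begin{proof}
We work in a $\lambda$-theory containing $ZM=M$. By~\eqref{eq:twins} and Lemma~\ref{lem:calc}(i),
\begin{equation}\label{eq:K}
ZMb=Mb=\bK .
\end{equation}
Hence $M'=\slot\bK$ by~\eqref{eq:twins}, and Lemma~\ref{lem:calc}(iii) gives
\begin{equation}\label{eq:F}
NM'b=\bF .
\end{equation}
By~\eqref{eq:twins} and Lemma~\ref{lem:calc}(ii) we obtain $M=\slot\bF=N$.
It follows that $ZN=ZM=M=N$, so $Z=N$ by assumption. But then
\[
M=HNZ=HZN=M'.
\]
From $Z=N$ and $M=M'$ we get $ZMb=NM'b$. By~\eqref{eq:K} and~\eqref{eq:F}, this says that $\bK=\bF$.

If $X$ is a fixed point of $Z$, then $X=M$ entails $ZM=ZX=X=M$. So $X=M$ is $\beta$-inconsistent as well.
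\end{proof}

The assumption holds whenever $ZN=_\beta Z$. This covers $Z=\Omega_3$ and $N=\delta_3$.

\begin{example}
For these terms, with $k=2$ and $J=\{1\}$, Definition~\ref{def:twins} gives the counterexample displayed in the introduction. Assuming $\Omega_3M=M$, the proof reads as follows:
\begin{align*}
M'&=\lambda x.x(\Omega_3MbCx)x=\lambda x.x(\bK Cx)x=\lambda x.xCx,\\
\delta_3M'b&=M'M'M'b=M'CM'M'b=CCCM'M'b=\bF,\\
M&=\lambda x.x(\delta_3M'bCx)x=\lambda x.x(\bF Cx)x=\delta_3,\\
\Omega_3&=\Omega_3\delta_3=\Omega_3M=M=\delta_3,\\
M&=H\delta_3\Omega_3=H\Omega_3\delta_3=M',\\
\bK&=\Omega_3Mb=\delta_3M'b=\bF .
\end{align*}
\end{example}

\subsection{The Fixed Points of $\Omega_n$ for Odd $n$}

\begin{theorem}\label{thm:odd}
Let $n\ge3$ be odd. There is a closed term $M$ such that $\Omega_nM=M$ is $\beta$-inconsistent. Hence no fixed point of $\Omega_n$ is easy. In particular, $\Theta\Omega_3$ is not easy.
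\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:twin} with $Z=\Omega_n$, $N=\delta$ and $k=n-1$. The equation $ZN=N$ is $D_3=D_1$.
Applying both sides repeatedly to $\delta$ gives $D_{j+2}=D_j$ for all $j\ge1$. As $n$ is odd, $D_n=D_1$.
By~\eqref{eq:step} we conclude that $Z=_\beta D_n=D_1\equiv N$.
\end{proof}

We can now compare the counterexamples with the bound of Corollary~\ref{cor:trees}.

\begin{corollary}\label{cor:realize}
Let $n\ge3$ be odd and $t_2,\dots,t_{n-1}\in\{x,\bot\}$. Then $\lambda x.x\bot t_2\cdots t_{n-1}$ is the B\"ohm tree of a closed term $M$ such that $\Omega_nM=M$ is $\beta$-inconsistent.
\end{corollary}
\begin{proof}
In the proof of Theorem~\ref{thm:odd}, take $J=\{1\}\cup\{i\mid t_i=\bot\}$. By~\eqref{eq:twins} it is enough to show that $\delta M'b$ is unsolvable.
We have $M'=_\beta\lambda x.x(\Omega_nMbCx)\cdots$, so
\[
\delta M'b\;=_\beta\;M'M'\cdots\;=_\beta\;M'(\Omega_nMbCM')\cdots\;=_\beta\;\Omega_nMbCM'\cdots,
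\]
and the last term is unsolvable because $\Omega_n$ is.
\end{proof}

\section{Characterizing the Easy Terms $\Theta\Omega_n$}\label{sec:parity}

In this section we show that the restriction to odd $n$ cannot be removed.
When $n$ is even, the step~\eqref{eq:step} preserves the parity of the number of copies of $\delta$. We can then send the $D_k$ with even $k$ to $\bI$, and those with odd $k$ to $\delta$.
Every term becomes a fixed point of $\Omega_n$, and the value of $\Theta\Omega_n$ can be chosen freely.

\begin{proposition}\label{prop:even}
If $n$ is even then $\Theta\Omega_n$ is $\beta\eta$-easy.
\end{proposition}
\begin{proof}
Let $M$ be closed. For $k\ge0$ let $E_k=\bI\delta\cdots\delta$, with $k$ occurrences of $\delta$. Put
\[
\cO=\{D_k,E_k\mid k\text{ odd}\},\qquad \cI=\{\bI\}\cup\{D_k,E_k\mid k\ge2\text{ even}\}.
\]
Let $\cX$ be the least set that contains $TP$ and $PY$ whenever $T\in\cT$, $P\in\cI$ and $Y\in\cX$.
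The three sets are pairwise disjoint, since only the members of $\cX$ contain $\bU$. For an application $L$ in one of them, define
\[
\rho(L)=\begin{cases}\delta&\text{if }L\in\cO,\\ \bI&\text{if }L\in\cI,\\ M&\text{if }L\in\cX.\end{cases}
\]
Since $\Theta\Omega_n\in\cX$, by Proposition~\ref{prop:coherent} it suffices to prove that $\rho$ is coherent.

\emph{The sets $\cO$ and $\cI$.} The $\beta\eta$-steps from their members are $D_k\to D_{k+n-2}$ for $k\ge2$ and $E_k\to D_k$ for $k\ge1$.
The $\rho$-redexes occurring in $D_k$ or $E_k$ are prefixes $D_j$ or $E_j$. They are nested, so a parallel step replaces at most one of them.
The result of a replacement is $D_{k-j+1}$ if $j$ is odd and $E_{k-j}$ if $j$ is even.
All these steps preserve the parity of the index, so $\cO$ and $\cI$ are closed under $\to_{\beta\eta}$ and $\pr_\rho$.
Moreover every member of $\cO$ goes to $\delta$, and every member of $\cI$ goes to $\bI$, in one $\pr_\rho$-step. This proves stability and coherence for these redexes.

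\emph{Stability for $\cX$.} We show by induction on its generation that $\cX$ is closed under $\to_{\beta\eta}$.
Steps inside $T$, $P$ or $Y$ are covered by Lemma~\ref{lem:theta}, by the previous paragraph and by the induction hypothesis.
The only abstraction in $\cI$ is $\bI$, so the steps at the root are
\[
(\lambda f.f^k(T'f))P\to P^k(T'P)\qquad\text{and}\qquad\bI Y\to Y .
\]
Both results belong to $\cX$.

\emph{Coherence for $\cX$.} Let $L\in\cX$ and $L\pr_\rho L'$. By induction on $L$ we find $L''$ such that $L'\pr_\rho L''\reds_\beta M$.
If $L$ itself is replaced then $L'\equiv M$, and we are done. Otherwise there are two cases.

\emph{Case $L\equiv TP$.} Every $\rho$-redex contains $\bI$ or $\delta$, so $T$ contains no $\rho$-redex by Lemma~\ref{lem:theta}. Hence $L'\equiv TP'$ with $P'\in\cI$, and $L'\pr_\rho M$.

\emph{Case $L\equiv PY$.} Here $L'\equiv P'Y'$ with $P'\in\cI$ and $Y\pr_\rho Y'$. The induction hypothesis gives $Y'\pr_\rho Y''\reds_\beta M$. Then $L'\pr_\rho\bI Y''\reds_\beta M$.
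\end{proof}

Together with Theorem~\ref{thm:odd}, this yields the characterization.

\begin{theorem}\label{thm:parity}
For $n\ge2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $n$ is even,
\item[(ii)] $\Theta\Omega_n$ is $\beta\eta$-easy,
\item[(iii)] $\Theta\Omega_n$ is easy,
\item[(iv)] some fixed point of $\Omega_n$ is easy.
\end{enumerate}
\end{theorem}
\begin{proof}
(i $\Rightarrow$ ii) is Proposition~\ref{prop:even}. The implications (ii $\Rightarrow$ iii) and (iii $\Rightarrow$ iv) are immediate, and (iv $\Rightarrow$ i) is Theorem~\ref{thm:odd}.
\end{proof}

\section{Conclusions}

We have shown that no fixed point of $\Omega_3$ is easy, and that the easiness of $\Theta\Omega_n$ depends only on the parity of $n$.
The relational semantics confines the counterexamples to approximations of $\delta_n$.
For $\Theta\Omega_3$ in the $\lambda\beta$-calculus only three B\"ohm trees are possible, and Corollary~\ref{cor:realize} realizes two of them.

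We have not decided the third. Our construction does not apply to it, because $\delta_3P$ is unsolvable for every $P$ of the form $\lambda x.xxQ$.

\begin{problem}
Is $\Theta\Omega_3=M$ consistent for every closed $M$ whose B\"ohm tree is $\lambda x.xx\bot$?
\end{problem}

Theorem~\ref{thm:odd} concerns all fixed points, whereas Proposition~\ref{prop:even} uses the shape of the reducts of $\Theta$.

\begin{problem}
For even $n\ge4$, is every fixed point of $\Omega_n$ easy?
\end{problem}

\begin{thebibliography}{10}

\bibitem{BB79}
J.~Baeten and B.~Boerboom.
$\Omega$ can be anything it should not be.
\emph{Indagationes Mathematicae}, 41:111--120, 1979.

\bibitem{Bar84}
H.P. Barendregt.
\emph{The Lambda Calculus: Its Syntax and Semantics}.
North-Holland, revised edition, 1984.

\bibitem{BI96}
A.~Berarducci and B.~Intrigila.
Church--Rosser $\lambda$-theories, infinite $\lambda$-terms and consistency problems.
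In \emph{Logic: from Foundations to Applications}, pages 33--58. Oxford University Press, 1996.

\bibitem{BS06}
C.~Berline and A.~Salibra.
Easiness in graph models.
\emph{Theoretical Computer Science}, 354:4--23, 2006.

\bibitem{Ber05}
Y.~Bertini.
\emph{La notion d'ind\'efini en lambda-calcul}.
Th\`ese de doctorat, Universit\'e de Savoie, 2005.

\bibitem{BMR18}
F.~Breuvart, G.~Manzonetto, and D.~Ruoppolo.
Relational graph models at work.
\emph{Logical Methods in Computer Science}, 14(3:2), 2018.

\bibitem{dC09}
D.~de~Carvalho.
Execution time of $\lambda$-terms via denotational semantics and intersection types.
arXiv:0905.4251, 2009.

\bibitem{Jac75}
G.~Jacopini.
A condition for identifying two elements of whatever model of combinatory logic.
In \emph{$\lambda$-Calculus and Computer Science Theory}, volume~37 of \emph{Lecture Notes in Computer Science}, pages 213--219. Springer, 1975.

\bibitem{JV85}
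G.~Jacopini and M.~Venturini Zilli.
Easy terms in the lambda calculus.
\emph{Fundamenta Informaticae}, 8:225--233, 1985.

\bibitem{Kup97}
J.~Kuper.
On the Jacopini technique.
\emph{Information and Computation}, 138:101--123, 1997.

\end{thebibliography}

\end{document}
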